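\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ds}{\mathcal D}
\newcommand{\Bs}{\mathcal B}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Def}{Definition}[section]

\begin{document}

\title{The exact modulus of continuity of the solution map of the incompressible Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine, up to constant factors, the modulus of continuity of the solution map $u_0 \mapsto u(T)$ of the incompressible Euler equation at every point of its domain in $H^s(\R^n)$, $s>n/2+1$. It is given by an explicit modulus of smoothness of $u_0$. The map is Gateaux differentiable exactly at the data which are uniformly locally of class $H^{s+1}$. On every compact Riemannian manifold, with or without boundary, we show that the map is nowhere locally uniformly continuous, nowhere Fr\'echet differentiable and, as a map into $H^r$, nowhere smoother than $C^{s-r}$.
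\end{abstract}

\section{Introduction}\label{section_introduction}

Let $n \geq 2$ and let $M$ be either $\R^n$ or a compact connected oriented Riemannian $n$-manifold with smooth, possibly empty, boundary. The velocity $u$ and the pressure $p$ of an ideal fluid filling $M$ satisfy
\begin{equation}\label{E}
\partial_t u + \nabla_u u = -\nabla p, \qquad \dv u = 0, \qquad u(0)=u_0,
\end{equation}
with $u$ tangent to $\partial M$. On $\R^n$ we have $\nabla_u u=(u\cdot\nabla)u$.

Throughout the paper $s>n/2+1$ and $T>0$ are fixed. We write $\|\cdot\|_r$ for the norm of the Sobolev space $H^r$, and $H^s_\sigma$ for the space of divergence-free $H^s$ vector fields tangent to $\partial M$. The open ball in $H^s_\sigma$ with center $u$ and radius $R$ is $\Bs_R(u)$. The notation $X \simeq Y$ means $C^{-1}Y \leq X \leq CY$. The local theory of \eqref{E} can be summarized as follows.

\begin{Th}[Ebin, Marsden \cite{ebin_marsden}; Kato \cite{kato}]\label{th_kato}
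The set $U_T$ of all $u_0 \in H^s_\sigma$ for which \eqref{E} has a solution $u \in C^0([0,T];H^s_\sigma)$ is an open neighborhood of $0$. The solution is unique, and the solution map
\[
E_T:U_T \to H^s_\sigma, \quad u_0 \mapsto u(T)
\]
is continuous.
\end{Th}

Inci \cite{inci} proved that for $M=\R^n$ the map $E_T$ is nowhere locally uniformly continuous and nowhere Fr\'echet differentiable. Being continuous, it still has a modulus of continuity at each single point. For $0 \leq r \leq s$ and small $\delta>0$ put
\[
\omega_r(u_0,\delta)=\sup_{h \in H^s_\sigma,\ \|h\|_s \leq \delta} \|E_T(u_0+h)-E_T(u_0)\|_r .
\]
Our main result computes this quantity from $u_0$ alone. Let $B_a(x) \subseteq \R^n$ be the open ball with center $x$ and radius $a$. For a ball $B$ let $\|f\|_{r,B}=\inf\{\|g\|_r : g=f \mbox{ on } B\}$ be the norm of $H^r(B)$. Finally let $\Delta_z f=f(\cdot+z)-f$.

\begin{Def}\label{def_mu}
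For $f \in H^r(\R^n)$ and $0<\delta \leq 1$ set
\[
\mu_r(f,\delta)=\sup\Big\{ \Big(\sum_{k \in \Z^n} \|\Delta_{z_k}f\|_{r,B_n(k)}^2\Big)^{1/2} \;:\; z_k \in \R^n,\ \sum_{k \in \Z^n}|z_k|^2 \leq \delta^2 \Big\}.
\]
\end{Def}

Thus each of the balls $B_n(k)$, which cover $\R^n$, is translated by its own vector, and the translations are measured in $\ell^2$.

\begin{Th}\label{th_modulus}
Let $M=\R^n$, $0 \leq r \leq s$ and $u_\ast \in U_T$. There are $C,\delta_0>0$ and a neighborhood of $u_\ast$ such that, for all $u_0$ in this neighborhood and all $0<\delta \leq \delta_0$,
\[
\frac{1}{C}\big(\delta+\mu_r(u_0,\delta)\big) \leq \omega_r(u_0,\delta) \leq C\big(\delta+\mu_r(u_0,\delta)\big).
\]
\end{Th}

There is no smallness assumption on $T$ or $u_\ast$. Since $\mu_r(\cdot,\delta)$ is a seminorm, the data at which $E_T$ obeys a prescribed modulus $\omega(\delta) \geq \delta$, up to a constant, form the intersection of $U_T$ with a linear space that does not depend on $T$.

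\begin{Coro}\label{coro_holder}
Let $M=\R^n$ and let $u_0 \in U_T$ have compact support. Then, as $\delta \to 0$,
\[
\omega_r(u_0,\delta) \simeq \delta+\sup_{|z| \leq \delta}\|\Delta_z u_0\|_r .
\]
In particular, for $0<\alpha<1$, the map $E_T:U_T \to H^s_\sigma$ is $\alpha$-H\"older continuous at $u_0$ if and only if $u_0$ belongs to the Besov space $B^{s+\alpha}_{2,\infty}$.
\end{Coro}

We also find the points where $E_T$ has a derivative in the sense of Gateaux. We write $u_0 \in H^{s+1}_{\mathrm{ul}}$ if $\sup_k \|u_0\|_{s+1,B_n(k)}<\infty$. For $u_0 \in H^s$ this is equivalent to $\sup_k\|du_0\|_{s,B_n(k)}<\infty$, where $du_0$ is the Jacobian matrix.

\begin{Th}\label{th_gateaux}
Let $M=\R^n$ and $u_0 \in U_T$. The following are equivalent.
\begin{itemize}
\item[(i)] $u_0 \in H^{s+1}_{\mathrm{ul}}$.
\item[(ii)] $E_T$ is Lipschitz at $u_0$, i.e.\ $\omega_s(u_0,\delta)=O(\delta)$.
\item[(iii)] $E_T:U_T \to H^s_\sigma$ is Gateaux differentiable at $u_0$.
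\end{itemize}
If they fail, then for a residual set of directions $h \in H^s_\sigma$
\begin{equation}\label{blowup}
\lim_{\theta \to 0} \frac{\|E_T(u_0+\theta h)-E_T(u_0)\|_s}{|\theta|}=\infty .
\end{equation}
\end{Th}

Condition (i) implies no additional global regularity, so the assumption on the support in Corollary \ref{coro_holder} cannot be dropped. For an example take $0 \neq \chi \in C_c^\infty(B_1(0))$ and
\[
w_j=2^{-j(s+2)}(-\partial_2,\partial_1,0,\ldots,0)\big(\chi \cos (2^jx_1)\big),
\]
so that $\|w_j\|_r \simeq 2^{j(r-s-1)}$ for large $j$. Add up $\lceil 4^j/j^2\rceil$ translates of each $w_j$, all far from one another. The sum lies in $H^s_\sigma \cap H^{s+1}_{\mathrm{ul}}$ but in no $H^{s+\varepsilon}$, and a small multiple of it lies in $U_T$.

Our last theorem concerns the regularity of $E_T$ on open sets and holds on every $M$. Given $u_\ast \in U_T$ and an integer $m \geq 1$, put
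\[
\Delta_h^m E_T(u_0)=\sum_{j=0}^m(-1)^{m-j}\binom{m}{j}E_T(u_0+jh),
\]
\[
\mathcal O^m_r(R,\delta)=\sup\big\{\|\Delta_h^mE_T(u_0)\|_r \;:\; \|h\|_s \leq \delta \mbox{ and } u_0,\,u_0+mh \in \Bs_R(u_\ast)\big\}.
\]

\begin{Th}\label{th_manifold}
Let $M$ be $\R^n$ or compact, and let $u_\ast \in U_T$, $m \geq 1$, $0 \leq r \leq s$. There are $R_\ast,c,C>0$ such that the following holds for $0<R \leq R_\ast$.
\begin{itemize}
\item[(i)] $\liminf_{\delta \to 0}\delta^{r-s}\mathcal O^m_r(R,\delta)>0$. For $r=s$ this lower limit is at least $cR$.
\item[(ii)] If $m \leq s$ and $r \geq s-m$, then $\mathcal O^m_r(R,\delta) \leq C\delta^{s-r}$.
\end{itemize}
\end{Th}

\begin{Coro}\label{coro_manifold}
On every $M$ the map $E_T:U_T \to H^s_\sigma$ is nowhere locally uniformly continuous and nowhere Fr\'echet differentiable. Moreover, on no non-empty open subset of $U_T$ does $E_T$ have either of the following properties:
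\begin{itemize}
\item[(a)] it is of class $C^{k,\alpha}$ into $H^r$, where $0 \leq r \leq s$, $0<\alpha \leq 1$ and $k+\alpha>s-r$;
\item[(b)] it has a uniformly continuous $k$-th derivative as a map into $H^{s-k}$, where $0 \leq k \leq s$.
\end{itemize}
\end{Coro}

This includes bounded domains in $\R^3$, the case stated as open by Inci and Li \cite{inci_li}. We do not prove an analogue of the pointwise Theorem \ref{th_modulus} on compact manifolds. Its lower bound rests on an approximate Galilean invariance (Lemma \ref{lemma_boost}), for which we have no substitute on a general $M$.

\emph{Related work}:
The problem goes back to Ebin, Marsden \cite{ebin_marsden}. For Burgers' equation, Kato \cite{kato_burgers} showed that no H\"older estimate holds for the solution map. For \eqref{E}, Himonas, Misio\l ek \cite{himonas} disproved uniform continuity on bounded sets, and Inci \cite{inci} obtained the two theorems quoted above. Bourgain, Li \cite{bourgain_li} used localized Galilean boosts to prove non-uniform dependence for all $s \geq 0$, and also obtained nowhere uniform continuity. Inci, Li \cite{inci_li} extended \cite{inci} to two-dimensional bounded domains, giving the proof for the torus, and Y.~C.~Li \cite{li} found explicit solutions at which the derivative fails to exist. For Besov and H\"older spaces see \cite{pastrana,li_yu_zhu,misiolek_yoneda}. Data whose solutions are not H\"older continuous in time are constructed in \cite{li_yu_zhu_time}, and the generalized SQG equations are treated in \cite{mvy}. For Burgers type equations and water waves, Said \cite{said} showed that the solution map is not $C^1$ into certain weaker spaces.

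These are all negative results. In the positive direction, the method of Bona, Smith \cite{bona_smith} and its refinement by frequency envelopes (see \cite{abitz}) bound the modulus of continuity from above by the high-frequency tail of $u_0$. By the example after Theorem \ref{th_gateaux}, such a bound is not sharp on $\R^n$. We know of no earlier lower bound that matches an upper bound at every datum.

Several ideas below are borrowed. From \cite{inci} we take the use of the smooth Lagrangian flow, of the conservation of vorticity, and of small bumps which are moved off their own support. Localized boosts come from \cite{bourgain_li}. Part (ii) of Theorem \ref{th_manifold} is a form of the known fact that composition is $C^m$ at the cost of $m$ derivatives \cite{ebin_marsden,composition}. The main new step is Proposition \ref{prop_lower}, where an average over independent boosts produces a smooth approximation of $u(T)$. For Theorem \ref{th_manifold} the new point is to insert the bump at time $T$ and to move it by the scaling symmetry.

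\section{Lagrangian description}\label{section_lagrangian}

If $M$ is compact we embed it isometrically in some $\R^N$ and regard vector fields and maps $M \to M$ as $\R^N$-valued functions. The differential $df(x)$ is extended by zero to the normal space, so that the chain rule is a product of matrices. We use the interpolation inequalities for the norms $\|\cdot\|_r$ and the continuity of multiplication \cite{behzadan}
\begin{equation}\label{multiplication}
H^{s_1} \times H^{s_2} \to H^{s_3}, \qquad 0 \leq s_3 \leq \min(s_1,s_2), \quad s_1+s_2-s_3>n/2 .
\end{equation}

Let $\Ds^s$ be the set of orientation preserving $C^1$ diffeomorphisms $\varphi$ of $M$ with $\varphi-\id \in H^s$. The flow of a solution $u$ is defined by $\dot\varphi=u \circ \varphi$, $\varphi(0)=\id$, where the dot denotes $\partial_t$. It preserves volume. We quote the following facts from \cite{ebin_marsden} for compact $M$ and from \cite{composition,lagrangian} for $\R^n$. As is customary we state them for real $s$; they are the only place where it could matter whether $s$ is an integer.

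\begin{Prop}\label{prop_exp}
$\Ds^s$ is a topological group, and $(f,\varphi) \mapsto f \circ \varphi$ is continuous from $H^r \times \Ds^s$ to $H^r$ for $0 \leq r \leq s$. There is a $C^\infty$ map $\exp:U_1 \to \Ds^s$ such that the flow of the solution with datum $u_0 \in U_T$ is
\[
\Phi_t(u_0):=\exp(tu_0), \qquad 0 \leq t \leq T .
\]
\end{Prop}

We will use two symmetries. If $u$ is a solution, so are $\kappa u(\kappa t)$, $\kappa>0$, and $-u(T-t)$. Hence
\begin{equation}\label{symmetries}
E_T(\kappa u_0)=\kappa E_{\kappa T}(u_0), \qquad E_T^{-1}(v)=-E_T(-v).
\end{equation}

Call a ball $V \subseteq U_T$ \emph{good} if there is $T'>T$ with $V \subseteq U_{T'}$ such that, uniformly in $(t,u_0) \in [0,T'] \times V$,
\begin{itemize}
\item $\Phi_t(u_0)^{\pm1}-\id$ is bounded in $H^s$, and the derivatives of $\Phi$ with respect to $(t,u_0)$ of orders between $1$ and $s+1$ are bounded;
\item composition with $\Phi_t(u_0)^{\pm1}$ is a bounded operator on $H^r$, $0 \leq r \leq s$.
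\end{itemize}
By Proposition \ref{prop_exp} and the compactness of $[0,T']$, every small ball around a point of $U_T$ is good. For the second item, use continuity of composition at $f=0$ for $r=0,s$, and interpolate. From now on $V$ is a good ball. Constants may depend on $V$, but not on the point $u_0 \in V$.

The solutions $u=\dot\varphi \circ \varphi^{-1}$ with data in $V$ are bounded in $H^s$. Two of them satisfy the energy inequality $|\partial_t\|\tilde u-u\|_0^2| \leq C\|du\|_{L^\infty}\|\tilde u-u\|_0^2$, so
\begin{equation}\label{l2}
\|E_t(\tilde u_0)-E_t(u_0)\|_0 \simeq \|\tilde u_0-u_0\|_0, \qquad u_0,\tilde u_0 \in V,\quad 0 \leq t \leq T.
\end{equation}

\begin{Lemma}\label{lemma_derivatives}
Let $u_0 \in V$, $\|h\|_s=1$ and $0 \leq t \leq T$, and let $0 \leq j \leq s$ be an integer. As long as $u_0+\theta h \in V$, the curve $\theta \mapsto E_t(u_0+\theta h)$ is $C^j$ in $H^{s-j}$, and its $j$-th derivative has norm at most $C$. Its first derivative $w$ at $\theta=0$ is given by
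\begin{equation}\label{first_derivative}
w \circ \varphi=\dot\xi-(du \circ \varphi)\,\xi,
\end{equation}
where $u=E_t(u_0)$, $\varphi=\Phi_t(u_0)$ and $\xi=d_{u_0}\Phi_t(h)$.
\end{Lemma}

\begin{proof}
Let $\varphi_\theta=\Phi_t(u_0+\theta h)$ and $J=(\partial_\theta\varphi_\theta) \circ \varphi_\theta^{-1}$. For a smooth curve $F_\theta$ in $H^s$ put $f=F_\theta \circ \varphi_\theta^{-1}$. Then $f$ is continuous in $H^s$ and is a $C^1$ function of $(\theta,x)$. Differentiating $f \circ \varphi_\theta=F_\theta$ gives
\begin{equation}\label{recursion}
\partial_\theta f=(\partial_\theta F_\theta) \circ \varphi_\theta^{-1}-df\,J .
\end{equation}
We claim that every such $f$ is $C^j$ in $H^{s-j}$, with $\|\partial_\theta^jf\|_{s-j} \leq C\max_{i \leq j}\|\partial_\theta^iF_\theta\|_s$. This is clear for $j=0$. Suppose it holds up to $j \leq s-1$. It then applies to $f$, to $J$ and to the first term on the right of \eqref{recursion}. By \eqref{multiplication} the products $(d\partial_\theta^if)\,\partial_\theta^{j-i}J$ are controlled in $H^{s-j-1}$. So Leibniz' rule in \eqref{recursion} gives the claim for $j+1$. The lemma is the case $F_\theta=\dot\varphi_\theta$.
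\end{proof}

\begin{Lemma}\label{lemma_weak}
There is $C_0=C_0(V) \geq 1$ with the following property. If $u_0,u_0^\lambda \in V$, $\|u_0^\lambda-u_0\|_s \leq \rho$ and $\|u_0^\lambda-u_0\|_0 \to 0$ as $\lambda \to 0$, then
\[
\limsup_{\lambda \to 0}\|E_T(u_0^\lambda)-E_T(u_0)\|_s \leq C_0\rho .
\]
\end{Lemma}

\begin{proof}
By \eqref{l2}, interpolation and the Sobolev imbedding, the solutions converge uniformly on $[0,T] \times M$. Hence $\varphi^\lambda=\Phi_T(u_0^\lambda)$ converges uniformly to $\varphi=\Phi_T(u_0)$. It follows that $f \circ \varphi^\lambda \to f \circ \varphi$ in $H^{s-1}$ for every $f \in H^{s-1}$. Indeed, if $f$ is smooth with compact support, then $f \circ \varphi^\lambda$ converges in $L^2$ and is bounded in $H^s$; the general case follows by density. With $u=E_T(u_0)$ we have
\[
\big(E_T(u_0^\lambda)-u\big) \circ \varphi^\lambda=(\dot\varphi^\lambda-\dot\varphi)-(u \circ \varphi^\lambda-u \circ \varphi).
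\]
The first term on the right has $H^s$ norm at most $C\rho$. The second tends to $0$ in $L^2$, and its differential is
\[
(du \circ \varphi^\lambda)(d\varphi^\lambda-d\varphi)+(du \circ \varphi^\lambda-du \circ \varphi)\,d\varphi ,
\]
which has $H^{s-1}$ norm at most $C\rho+o(1)$.
\end{proof}

\section{Vorticity and moduli of smoothness}\label{section_vorticity}

In this section and the next, $M=\R^n$. The aim here is to show that the flow preserves the size of $\delta+\mu_r(u,\delta)$.

For fixed $a \geq n$ and $r \geq 0$, the localization principle \cite[\S 2.4.7]{triebel} and a partition of unity give
\begin{equation}\label{localization}
\|f\|_r^2 \simeq \sum_{k \in \Z^n}\|f\|_{r,B_a(k)}^2, \qquad \|f\|_{r,B_a(k)} \leq C\sum_{|l| \leq a+n}\|f\|_{r,B_n(k+l)} .
\end{equation}
By taking extensions, \eqref{multiplication} passes to the local norms. In the same way, for $\varphi=\Phi_t(u_0)^{\pm1}$ and $0 \leq r \leq s$, we have $\|f \circ \varphi\|_{r,B} \leq C\|f\|_{r,B'}$ whenever $\varphi(B) \subseteq B'$. We fix $a_0 \geq n+1$ such that all these maps send $B_{n+1}(k)$ into $B_{a_0}(k)$ for every $k$.

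Put
\[
m^a_{r,k}(f,t)=\sup_{|z| \leq t}\|\Delta_zf\|_{r,B_a(k)} .
\]
Then $\mu_r(f,\delta)^2$ is the supremum of $\sum_k m^n_{r,k}(f,t_k)^2$ over all finitely supported sequences $t_k \geq 0$ with $\sum t_k^2 \leq \delta^2$. Fix $\eta \in C_c^\infty(B_1(0))$ with $\int\eta=1$ and let $\eta_t=t^{-n}\eta(\cdot/t)$.

\begin{Lemma}\label{lemma_mu}
Let $r \geq 0$, $a \geq n$, $0<t,\delta \leq 1$ and $f \in H^r$.
\begin{itemize}
\item[(i)] For every $b$ we have $m^a_{r,k}(f,t) \leq C\big(\|f-b\|_{r,B_{a+1}(k)}+t\|db\|_{r,B_{a+1}(k)}\big)$.
\item[(ii)] For $b=\eta_t \ast f$ we have $\|f-b\|_{r,B_a(k)}+t\|db\|_{r,B_a(k)} \leq C\,m^a_{r,k}(f,t)$.
\item[(iii)] If $N \geq 1$ is an integer and $\sum t_k^2 \leq N^2\delta^2 \leq 1$, then
\[
\sum_k m^a_{r,k}(f,t_k)^2 \leq C_{a,N}\,\mu_r(f,\delta)^2 .
\]
In particular $\mu_r(f,N\delta) \leq C_N\mu_r(f,\delta)$.
\item[(iv)] $\mu_r(f,\delta) \leq C\sup_{|z| \leq \delta}\|\Delta_zf\|_r$. In particular $\mu_r(\cdot,\delta)$ is a continuous seminorm on $H^r$, and $\mu_r(f,\delta) \leq C\delta\|f\|_{r+1}$.
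\item[(v)] $\mu_r(f,\delta)=O(\delta)$ if and only if $\sup_k\|df\|_{r,B_n(k)}<\infty$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (i) write $\Delta_zf=\Delta_z(f-b)+\int_0^1db(\cdot+\theta z)z\,d\theta$. For (ii) use
\begin{equation}\label{mollifier}
b-f=\int\eta_t(z)\Delta_{-z}f\,dz, \qquad \partial_ib=\int\partial_i\eta_t(z)\Delta_{-z}f\,dz .
\end{equation}
For (iii), splitting a translation into $N$ equal steps gives $m^a_{r,k}(f,t) \leq N m^{a+1}_{r,k}(f,t/N)$. By \eqref{localization} this is at most $CN\sum_l m^n_{r,k+l}(f,t/N)$, with a fixed finite range of $l$. For each $l$ the shifted sequence $(t_{k-l}/N)_k$ has $\ell^2$ norm at most $\delta$, and (iii) follows.

For (iv) apply (i) with the same $b=\eta_\delta \ast f$ for all $k$. By \eqref{localization} we get $\mu_r(f,\delta) \leq C(\|f-b\|_r+\delta\|db\|_r)$, and we conclude by \eqref{mollifier}. In (v), sufficiency follows from (i) with $b=f$. For necessity take only one $z_k$ different from $0$, and pass to a weak limit of difference quotients in $H^r(B_n(k))$.
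\end{proof}

The vorticity of a vector field $u$ is the matrix $\Omega(u)=(\partial_iu_j-\partial_ju_i)_{1 \leq i,j \leq n}$. Along a solution it obeys Cauchy's formula (see \cite{inci})
\begin{equation}\label{cauchy}
\Omega(u(t))=\Big(\big((d\varphi(t))^{-1}\big)^\top\,\Omega(u_0)\,(d\varphi(t))^{-1}\Big) \circ \varphi(t)^{-1}.
\end{equation}
The next lemma treats the operations occurring in it. We drop the argument $\delta$ from $\mu$, and note that $\mu$ is unchanged if a constant is added to $f$.

\begin{Lemma}\label{lemma_calculus}
Let $0 \leq q \leq s-1$.
\begin{itemize}
\item[(i)] If $f,g$ range over a bounded subset of $\R \oplus H^{s-1}$, then $\mu_q(fg) \leq C(\mu_q(f)+\mu_q(g))$.
\item[(ii)] If $f \in H^{s-1}$ and $\varphi=\Phi_t(u_0)^{\pm1}$, then $\mu_q(f \circ \varphi) \leq C\mu_q(f)$.
\item[(iii)] If $u \in H^s_\sigma$, then $\mu_q(du) \leq C\mu_{q+1}(u)$ and $\mu_{q+1}(u) \leq C\big(\mu_q(\Omega(u))+\delta\|u\|_s\big)$.
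\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from $\Delta_z(fg)=f(\cdot+z)\Delta_zg+g\Delta_zf$ and \eqref{multiplication}.

For (ii) let $0<\tau\leq1$ and $b=\eta_\tau \ast f$, and apply Lemma \ref{lemma_mu}(i) to $f \circ \varphi$ and $b \circ \varphi$. Since $d(b \circ \varphi)=(db \circ \varphi)d\varphi$, Lemma \ref{lemma_mu}(ii) gives $m^n_{q,k}(f \circ \varphi,\tau) \leq Cm^{a_0}_{q,k}(f,\tau)$. Now use Lemma \ref{lemma_mu}(iii).

The first inequality in (iii) is clear. For the second, Plancherel's theorem gives $\|v\|_{q+1} \leq C(\|\Omega(v)\|_q+\|\dv v\|_q+\|v\|_q)$ for every vector field $v$. Take $v=\chi\Delta_zu$, with a cutoff $\chi$ that equals $1$ on $B_n(k)$ and is supported in $B_{n+1}(k)$. This yields
\[
\|\Delta_zu\|_{q+1,B_n(k)} \leq C\|\Delta_z\Omega(u)\|_{q,B_{n+1}(k)}+C|z|\,\|u\|_s ,
\]
and Lemma \ref{lemma_mu}(iii) finishes the proof.
\end{proof}

\begin{Prop}\label{prop_propagation}
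Let $V$ be a sufficiently small ball around $u_\ast \in U_T$ and let $1 \leq r \leq s$. For $u_0 \in V$, $u=E_T(u_0)$ and $0<\delta \leq 1$,
\[
\delta+\mu_r(u_0,\delta) \simeq \delta+\mu_r(u,\delta) \simeq \delta+\mu_{r-1}(du,\delta).
\]
\end{Prop}

\begin{proof}
The second equivalence is Lemma \ref{lemma_calculus}(iii). For the first, put $q=r-1$ and $y(t)=\mu_q(d\varphi(t))$. This is a continuous function with $y(0)=0$. As $\det d\varphi=1$, the entries of $(d\varphi)^{-1}$ are polynomials in those of $d\varphi$. So \eqref{cauchy} and Lemma \ref{lemma_calculus} give
\begin{equation}\label{gronwall_mu}
\mu_r(u(t)) \leq C\big(\delta+\mu_r(u_0)+y(t)\big).
\end{equation}
From $d\varphi(t)=I+\int_0^t(du \circ \varphi)\,d\varphi\,d\tau$ and the same lemma,
\[
y(t) \leq C\int_0^t\big(\mu_r(u(\tau))+y(\tau)\big)\,d\tau .
\]
Inserting \eqref{gronwall_mu} and using Gronwall's lemma we get $y(t) \leq C(\delta+\mu_r(u_0))$. Therefore $\mu_r(u(T)) \leq C(\delta+\mu_r(u_0))$. If $V$ is small, $-E_T(V)$ lies in a good ball, and the reverse inequality follows from \eqref{symmetries}.
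\end{proof}

\section{Proof of Theorem \ref{th_modulus} and Theorem \ref{th_gateaux}}\label{section_proofs}

Let $V$ be a good ball around $u_\ast$ as in Proposition \ref{prop_propagation}, and let $V_0$ be the concentric ball of half the radius. Throughout, $\delta$ is smaller than a constant depending on $V$.

Let $u_0,\tilde u_0 \in V$, with solutions $u,\tilde u$ and flows $\varphi,\tilde\varphi$, all taken at time $T$. The matrix $du \circ \varphi=d\dot\varphi\,(d\varphi)^{-1}$ is a polynomial in $d\dot\varphi$ and $d\varphi$. So it is a Lipschitz function of $u_0 \in V$ with values in $H^{s-1}$. This means that
\begin{equation}\label{reduction}
\big\|(d\tilde u-du) \circ \tilde\varphi+(du \circ \tilde\varphi-du \circ \varphi)\big\|_{s-1} \leq C\|\tilde u_0-u_0\|_s .
\end{equation}
We are therefore led to the quantity
\[
S_q(u_0,\delta)=\sup_{\|h\|_s \leq \delta}\big\|du \circ \Phi_T(u_0+h)-du \circ \Phi_T(u_0)\big\|_q, \qquad u=E_T(u_0),
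\]
in which the function $du$ is fixed and only the diffeomorphism varies. Theorem \ref{th_modulus} reduces to the following two propositions.

\begin{Prop}\label{prop_upper}
For $u_0 \in V_0$ and $0 \leq q \leq s-1$ we have $S_q(u_0,\delta) \leq C\mu_q(du,\delta)$.
\end{Prop}

\begin{Prop}\label{prop_lower}
For $u_0 \in V_0$ and $0 \leq q \leq s-1$ we have $\mu_q(du,\delta) \leq CS_q(u_0,\delta)$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{th_modulus}]
By \eqref{l2}, applied to a multiple of a fixed $h$, and by Lemma \ref{lemma_derivatives} with $j=1$, we have $\omega_0(u_0,\delta) \simeq \omega_{s-1}(u_0,\delta) \simeq \delta$. For $r \leq s-1$ we also have $\mu_r(u_0,\delta) \leq C\delta$, so the theorem holds in this range. For $s-1<r \leq s$ use $\|f\|_r \simeq \|f\|_0+\|df\|_{r-1}$. Then \eqref{reduction} and the two propositions give
\[
\omega_r(u_0,\delta) \simeq \delta+S_{r-1}(u_0,\delta) \simeq \delta+\mu_{r-1}(du,\delta),
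\]
and Proposition \ref{prop_propagation} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro_holder}]
One inequality follows from Lemma \ref{lemma_mu}(iv). For the other, only finitely many balls $B_n(k)$ meet the supports of the functions $\Delta_zu_0$, $|z| \leq 1$. Hence $\|\Delta_zu_0\|_r \leq C\mu_r(u_0,|z|)$ by \eqref{localization}. Finally, $B^{s+\alpha}_{2,\infty}$ consists of the $f \in H^s$ with $\|\Delta_zf\|_s=O(|z|^\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_upper}]
Let $f=du$, $\|h\|_s \leq \delta$ and $\varphi_\theta=\Phi_T(u_0+\theta h)$. Put
\[
t_k=\int_0^1\|\partial_\theta\varphi_\theta\|_{s-1,B_n(k)}\,d\theta .
\]
By Minkowski's inequality and \eqref{localization}, $\sum t_k^2 \leq C\delta^2 \leq 1$. If $t_k=0$, then $\varphi_1=\varphi_0$ on $B_n(k)$. Otherwise let $b=\eta_{t_k} \ast f$ and write
\[
f \circ \varphi_1-f \circ \varphi_0=(f-b) \circ \varphi_1-(f-b) \circ \varphi_0+\int_0^1(db \circ \varphi_\theta)\,\partial_\theta\varphi_\theta\,d\theta .
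\]
By Lemma \ref{lemma_mu}(ii),
\[
\|f \circ \varphi_1-f \circ \varphi_0\|_{q,B_n(k)} \leq C\big(\|f-b\|_{q,B_{a_0}(k)}+t_k\|db\|_{q,B_{a_0}(k)}\big) \leq Cm^{a_0}_{q,k}(f,t_k).
\]
Square, sum over $k$, and apply \eqref{localization} and Lemma \ref{lemma_mu}(iii).
\end{proof}

For Proposition \ref{prop_lower} we must be able to move the fluid near any point in any direction. This needs an argument, since the differential of $\exp$ may be singular for large $T$. The next lemma says that a slowly varying perturbation acts almost as a Galilean boost. Put $\ell=\lceil s \rceil$, and let $\|\cdot\|_{C^\ell}$ be the supremum norm of the derivatives of order at most $\ell$.

\begin{Lemma}\label{lemma_boost}
For $u_0 \in V$ and every divergence-free $h \in C_c^\infty(\R^n;\R^n)$,
\[
\big\|d_{u_0}\Phi_T(h)-T\,h \circ \Phi_T(u_0)\big\|_{s-1} \leq C\|dh\|_{C^\ell}.
\]
\end{Lemma}

\begin{proof}
Let $u(t)$, $p(t)$, $\varphi(t)$ belong to the datum $u_0$ and put $D_t=\partial_t+u \cdot \nabla$. Let $P$ be the Leray projection and $Q=I-P$. Then $\nabla p=-Q(u \cdot \nabla u)$ is bounded in $H^{s-1}$. Let $\xi(t)$ and $w(t)$ be as in \eqref{first_derivative}. By Lemma \ref{lemma_derivatives} we may differentiate the identity $u(t)=u_0-\int_0^tP(u \cdot \nabla u)\,d\tau$ with respect to $u_0$, in $H^{s-2}$. Thus the divergence-free field $w \in C^0([0,T];H^{s-1})$ satisfies
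\begin{equation}\label{linearized}
\partial_tw+P(u \cdot \nabla w+w \cdot \nabla u)=0, \qquad w(0)=h .
\end{equation}

We compare $w$ with the field that would produce the displacement $J=th$, namely
\[
\bar w=D_tJ-du\,J=h+t(dh\,u-du\,h).
\]
It is divergence-free and lies in $C^0([0,T];H^{s-1}) \cap C^1([0,T];H^{s-2})$. Differentiating \eqref{E} in $x$ gives $D_tdu+(du)^2=-d\nabla p$, and hence
\[
D_t\bar w+du\,\bar w=D_t^2J+(d\nabla p)J .
\]
Here
\[
D_t^2J=2\,dh\,u+t\big(d^2h(u,u)-dh\,\nabla p\big), \qquad (d\nabla p)h=\nabla(h \cdot \nabla p)-dh^\top\nabla p .
\]
Applying $P$ removes the gradient and leaves
\[
\partial_t\bar w+P(u \cdot \nabla\bar w+\bar w \cdot \nabla u)=Pg, \qquad g=2\,dh\,u+t\big(d^2h(u,u)-(dh+dh^\top)\nabla p\big).
\]
Every term of $g$ contains a derivative of $h$, so $\|g\|_{s-1} \leq C\|dh\|_{C^\ell}$.

The difference $e=w-\bar w$ is divergence-free, so that $Q(u \cdot \nabla e)=Q(e \cdot \nabla u)$. Together with \eqref{linearized} this gives
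\[
D_te=-Pg+(Q-P)(e \cdot \nabla u), \qquad e(0)=0 .
\]
The right-hand side has $H^{s-1}$ norm at most $C(\|g\|_{s-1}+\|e\|_{s-1})$. Now $e(t) \circ \varphi(t)=\int_0^t(D_te) \circ \varphi\,d\tau$, and composition with $\varphi^{\pm1}$ is bounded on $H^{s-1}$. So Gronwall's lemma gives $\|e(t)\|_{s-1} \leq C\|dh\|_{C^\ell}$.

Finally, by \eqref{first_derivative} and the definition of $\bar w$, the difference $\zeta=\xi-J \circ \varphi$ solves
\[
\dot\zeta=(du \circ \varphi)\zeta+e \circ \varphi, \qquad \zeta(0)=0 .
\]
Another application of Gronwall's lemma in $H^{s-1}$ finishes the proof.
\end{proof}

Choose divergence-free fields $h^1,\ldots,h^n \in C_c^\infty$ such that $h^j$ equals the coordinate vector $e_j$ on $B_1(0)$. For example, take $h^j=\partial_i(\chi x_i)e_j-\partial_j(\chi x_i)e_i$ with $i \neq j$ and a cutoff $\chi$. For $L \geq 1$ and $k \in \Z^n$ put $h^j_k(x)=h^j((x-k)/L)$. Let $A_k(u_0)$ be the matrix-valued function whose columns are $d_{u_0}\Phi_T(h^j_k)$, $1 \leq j \leq n$.

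\begin{Lemma}\label{lemma_invertible}
One can fix $L$ so that, for all $u_0 \in V$ and $k \in \Z^n$, the matrix $A_k(u_0)$ is invertible on $B_{n+1}(k)$ and $\|A_k(u_0)^{-1}\|_{s,B_{n+1}(k)} \leq C$.
\end{Lemma}

\begin{proof}
Let $N$ be the matrix with columns $T^{-1}d_{u_0}\Phi_T(h^j_k)-h^j_k \circ \Phi_T(u_0)$. For $L \geq a_0$ we have $A_k(u_0)=T(I+N)$ on $B_{n+1}(k)$. Lemma \ref{lemma_boost} gives $\|N\|_{s-1} \leq C/L$. Fix $L$ so large that the Neumann series bounds $(I+N)^{-1}-I$ in the algebra $H^{s-1}$. For this $L$ the matrix $N$ is bounded in $H^s$, uniformly in $k$ and $u_0$. Then $\partial_i(I+N)^{-1}=-(I+N)^{-1}(\partial_iN)(I+N)^{-1}$ is bounded in $H^{s-1}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_lower}]
Let $K \subseteq \Z^n$ be finite and let $t_k>0$, $k \in K$, satisfy $\sum t_k^2 \leq \delta^2$. For $\tau=(\tau_k)_{k \in K}$ with $\tau_k \in \R^n$, $|\tau_k| \leq t_k$, define
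\[
h_\tau=\sum_{k \in K}\sum_{j=1}^n\tau_{k,j}h^j_k, \qquad \psi_\tau=\Phi_T(u_0+h_\tau).
\]
The supports of the $h^j_k$ have bounded overlap. So \eqref{localization} gives $\|h_\tau\|_s \leq C_1\delta$, with $C_1$ independent of $K$. Let $f$ be an entry of $du$ and put
\[
g=f \circ \psi_0, \qquad G_\tau=f \circ \psi_\tau-g .
\]
By definition $\|G_\tau\|_q \leq CS_q(u_0,C_1\delta)$.

Fix $k \in K$, write $B=B_{n+1}(k)$, and freeze all $\tau_l$ with $l \neq k$. We will show that
\[
b=\int_{\R^n}\eta_{t_k}(\tau_k)\,f \circ \psi_\tau\,d\tau_k
\]
is a good approximation of $g$ on $B$. First,
\begin{equation}\label{b_minus_g}
b-g=\int\eta_{t_k}(\tau_k)\,G_\tau\,d\tau_k .
\end{equation}
Next, the Jacobian of $\psi_\tau$ with respect to $\tau_k$ is $A=A_k(u_0+h_\tau)$. On $B$ define $X=A^{-1}d\psi_\tau$. By Lemma \ref{lemma_invertible} and the bounds on the first two derivatives of $\Phi_T$, both $X$ and its first derivatives in $\tau_k$ are bounded in $H^{s-1}(B)$. If $f$ is smooth, the chain rule turns derivatives in $x$ into derivatives in $\tau_k$:
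\[
\partial_{x_i}(f \circ \psi_\tau)=\sum_jX_{ji}\,\partial_{\tau_{k,j}}(f \circ \psi_\tau)=\sum_jX_{ji}\,\partial_{\tau_{k,j}}G_\tau \qquad \mbox{on } B .
\]
Integrating by parts in $\tau_k$ we find
\begin{equation}\label{db}
\partial_{x_i}b=-\sum_j\int G_\tau\;\partial_{\tau_{k,j}}\big(\eta_{t_k}(\tau_k)X_{ji}\big)\,d\tau_k \qquad \mbox{on } B .
\end{equation}
Both sides, as distributions on $B$, depend continuously on $f \in H^{s-1}$ when $\psi_\tau$ is held fixed. So \eqref{db} holds for our $f$ as well. From \eqref{b_minus_g}, \eqref{db} and \eqref{multiplication} we obtain
\[
\|b-g\|_{q,B}+t_k\|db\|_{q,B} \leq Ct_k^{-n}\int_{|\tau_k| \leq t_k}\|G_\tau\|_{q,B}\,d\tau_k .
\]
By Lemma \ref{lemma_mu}(i) and the Cauchy--Schwarz inequality,
\[
m^n_{q,k}(g,t_k)^2 \leq Ct_k^{-n}\int_{|\tau_k| \leq t_k}\|G_\tau\|_{q,B_{n+1}(k)}^2\,d\tau_k .
\]

The left-hand side does not depend on the frozen variables, so we may average over them too. Let $\mathbb E$ denote the mean over the product of the balls $\{|\tau_l| \leq t_l\}$, $l \in K$. Summing over $k$ and using \eqref{localization},
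\[
\sum_{k \in K}m^n_{q,k}(g,t_k)^2 \leq C\,\mathbb E\sum_{k \in K}\|G_\tau\|_{q,B_{n+1}(k)}^2 \leq C\,\mathbb E\|G_\tau\|_q^2 \leq CS_q(u_0,C_1\delta)^2 .
\]
Hence $\mu_q(g,\delta) \leq CS_q(u_0,C_1\delta)$. Since $f=g \circ \psi_0^{-1}$, Lemma \ref{lemma_calculus}(ii) gives the same bound for $\mu_q(f,\delta)$. It remains to replace $\delta$ by $\delta/C_1$ and to apply Lemma \ref{lemma_mu}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_gateaux}]
Take $u_\ast=u_0$, $u=E_T(u_0)$ and $\varphi=\Phi_T(u_0)$. By Theorem \ref{th_modulus}, Proposition \ref{prop_propagation} and Lemma \ref{lemma_mu}(v), each of (i) and (ii) is equivalent to
\begin{equation}\label{uloc}
\sup_k\|du\|_{s,B_n(k)}<\infty .
\end{equation}

Assume \eqref{uloc}, fix $h \in H^s_\sigma$ and let $\varphi_\theta=\Phi_T(u_0+\theta h)$. By \eqref{localization} and the algebra property, multiplication by $du \circ \varphi_\theta$ is bounded on $H^s$, uniformly for small $\theta$. These operators are strongly continuous in $\theta$. It suffices to check this on $C_c^\infty$, where we may replace $du$ by $\chi\,du \in H^s$ for a large cutoff $\chi$ and apply Proposition \ref{prop_exp}. Now
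\[
\big(E_T(u_0+\theta h)-u\big) \circ \varphi_\theta=\dot\varphi_\theta-\dot\varphi_0-\int_0^\theta(du \circ \varphi_\sigma)\,\partial_\sigma\varphi_\sigma\,d\sigma .
\]
After division by $\theta$, the right-hand side converges in $H^s$ to the right-hand side of \eqref{first_derivative}. The limit is a bounded linear function of $h$. Composing with $\varphi_\theta^{-1}$ and using Proposition \ref{prop_exp} we obtain (iii).

For the converse let $w_h$ be the derivative in \eqref{first_derivative} at time $T$. The map $h \mapsto w_h$ is linear and bounded from $H^s_\sigma$ to $H^{s-1}$. Put $Y=\{h : w_h \in H^s\}$. If \eqref{blowup} fails for $h$, then a sequence of difference quotients is bounded in $H^s$ and converges to $w_h$ in $H^{s-1}$. So $h \in Y$.

Suppose that $Y=H^s_\sigma$, as is the case under (iii). By the closed graph theorem $\|w_h\|_s \leq C\|h\|_s$, and then \eqref{first_derivative} gives
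\[
\|(du \circ \varphi)\,d_{u_0}\Phi_T(h)\|_s \leq C\|h\|_s .
\]
Taking $h=h^j_k$ we see that $(du \circ \varphi)A_k(u_0)$ is bounded in $H^s$, uniformly in $k$. By Lemma \ref{lemma_invertible}, $\sup_k\|du \circ \varphi\|_{s,B_{n+1}(k)}<\infty$. Composition with $\varphi^{-1}$ and \eqref{localization} yield \eqref{uloc}. Thus (iii) implies (i).

If (i) fails, $Y$ is therefore a proper subspace. It is the union of the closed sets $\{h:\|w_h\|_s \leq N\}$, $N \geq 1$, which have empty interior. So $Y$ is meagre, and \eqref{blowup} holds outside $Y$.
\end{proof}

\section{Proof of Theorem \ref{th_manifold}}\label{section_manifold}

Now $M$ is again $\R^n$ or compact. We need an elementary inequality. If $g \in H^r(\R^n)$, $r \geq 0$, vanishes outside a set of measure at most $\beta$, then
\begin{equation}\label{small_support}
\|g\|_r \geq c\,\beta^{-r/n}\|g\|_0 .
\end{equation}
Indeed, $|\hat g| \leq C\beta^{1/2}\|g\|_0$, so a ball of radius $c\beta^{-1/n}$ about the origin carries at most half of $\int|\hat g|^2$.

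\begin{proof}[Proof of Theorem \ref{th_manifold}]
Let $V$ be a good ball around $u_\ast$. If $m \leq s$, Lemma \ref{lemma_derivatives} gives $\|\Delta_h^mE_T(u_0)\|_{s-m} \leq C\|h\|_s^m$ for $u_0,u_0+mh \in V$. For every $m$ we also have
\begin{equation}\label{trivial_bound}
\|\Delta_h^mE_T(u_0)\|_s \leq C .
\end{equation}
Interpolation proves (ii).

It suffices to prove (i) for $s-1<r \leq s$. Indeed, for $r \leq s-1$ interpolation with \eqref{trivial_bound} gives
\[
\mathcal O^m_{s-1/2}(R,\delta) \leq C\,\mathcal O^m_r(R,\delta)^{1/(2(s-r))},
\]
so the case $r=s-1/2$ implies the case $r \leq s-1$.

\emph{Choice of the data.} Fix an interior point $x_\ast$ of $M$, and coordinates centered at $x_\ast$ in which the Riemannian volume is Lebesgue measure. Fix a non-zero divergence-free field $W \in C_c^\infty(B_1(0);\R^n)$. Put $v_\ast=E_T(u_\ast)$. Let $V'$ be a good ball around $-v_\ast$, and let $C_0=C_0(V')$ be the constant of Lemma \ref{lemma_weak}. Choose $R_\ast$ smaller than the radii of $V$ and $V'$. Given $R \leq R_\ast$, put $\rho=R/(4C_0)$.

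By the continuity of $E_T^{-1}$ there is $\bar v \in H^s_\sigma$ with
\[
\|\bar v-v_\ast\|_s \leq \rho, \qquad \|E_T^{-1}(\bar v)-u_\ast\|_s<R/4, \qquad \bar v(x_\ast) \neq 0 .
\]
For small $\lambda>0$ let $w_\lambda \in H^s_\sigma$ be the positive multiple of $W(\cdot/\lambda)$, in our coordinates, with $\|w_\lambda\|_s=\rho$. Its support $K_\lambda$ has diameter at most $C\lambda$ and volume at most $C\lambda^n$. By scaling,
\begin{equation}\label{bump}
\|w_\lambda\|_0 \simeq \rho\lambda^s, \qquad \|w_\lambda\|_{L^\infty} \leq C\rho\lambda^{s-n/2}.
\end{equation}
These constants are independent of $R$. Define
\[
v_\lambda=\bar v+w_\lambda, \qquad u_\lambda=E_T^{-1}(v_\lambda)=-E_T(-v_\lambda).
\]
Lemma \ref{lemma_weak}, applied in $V'$, shows that $u_\lambda \in \Bs_{3R/4}(u_\ast)$ for small $\lambda$. Given a small $\delta>0$, we set
\[
\varepsilon=\frac{\delta}{\|u_\ast\|_s+R_\ast}, \qquad \lambda=\kappa\varepsilon, \qquad h=\varepsilon u_\lambda .
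\]
Here $\kappa>0$ is independent of $\delta$ and so small that
\begin{equation}\label{diameter}
\operatorname{diam}K_\lambda \leq \tfrac14\,\varepsilon T|\bar v(x_\ast)| .
\end{equation}
Then $\|h\|_s \leq \delta$, and $u_\lambda,u_\lambda+mh \in \Bs_R(u_\ast)$ when $\delta$ is small.

\emph{Expansion of the solutions.} Let $u(t)$ and $\varphi(t)$ be the solution and the flow with datum $u_\lambda$. For $0 \leq j \leq m$ put $t_j=(1+j\varepsilon)T$ and $\psi_j=\varphi(t_j) \circ \varphi(T)^{-1}$. The first two time derivatives of $\varphi$ are bounded in $H^s$, uniformly in $\lambda$, and $\dot\varphi(T)=v_\lambda \circ \varphi(T)$. So we have, in $H^s$,
\begin{equation}\label{psi}
\psi_j=\id+j\varepsilon Tv_\lambda+O(\varepsilon^2)
\end{equation}
and, by \eqref{symmetries},
\begin{equation}\label{expansion}
E_T(u_\lambda+jh)=(1+j\varepsilon)\,\dot\varphi(t_j) \circ \varphi(t_j)^{-1}=v_\lambda \circ \psi_j^{-1}+O(\varepsilon).
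\end{equation}

By \eqref{psi} and Proposition \ref{prop_exp}, $\|\bar v \circ \psi_j^{-1}-\bar v\|_s \to 0$ as $\delta \to 0$. Moreover
\[
\bar v \circ \psi_j-\bar v=\int_T^{t_j}\big((d\bar v\;u(t)) \circ \varphi(t)\big) \circ \varphi(T)^{-1}\,dt
\]
is $O(\varepsilon)$ in $H^{s-1}$, and hence so is $\bar v \circ \psi_j^{-1}-\bar v$. Since $s-1<r \leq s$, interpolation gives $\|\bar v \circ \psi_j^{-1}-\bar v\|_r=o(\varepsilon^{s-r})$. The coefficients in $\Delta_h^m$ add up to zero, so \eqref{expansion} yields
\begin{equation}\label{main_term}
\|\Delta_h^mE_T(u_\lambda)-g\|_r=o(\varepsilon^{s-r}), \qquad g=\sum_{j=0}^m(-1)^{m-j}\binom{m}{j}\,w_\lambda \circ \psi_j^{-1}.
\end{equation}

\emph{Separation of the supports.} By \eqref{bump}, $|v_\lambda| \geq \frac12|\bar v(x_\ast)|$ on $K_\lambda$ for small $\delta$. By \eqref{psi} it follows that
\[
|\psi_j(x)-x| \geq \tfrac13\,\varepsilon T|\bar v(x_\ast)|, \qquad x \in K_\lambda, \quad 1 \leq j \leq m .
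\]
In view of \eqref{diameter}, the sets $\psi_j(K_\lambda)$, $j \geq 1$, are disjoint from $K_\lambda$. Thus $g=\pm w_\lambda$ on $K_\lambda$, and $\|g\|_0 \geq \|w_\lambda\|_0$. The $\psi_j$ preserve volume, so the support of $g$ has volume at most $C\lambda^n$. This support also shrinks to $x_\ast$, and we may apply \eqref{small_support} in our chart. With \eqref{bump} we get
\[
\|g\|_r \geq c\lambda^{-r}\|w_\lambda\|_0 \geq c'\rho\,\lambda^{s-r},
\]
where $c'>0$ depends neither on $R$ nor on $\kappa$. By \eqref{main_term},
\[
\liminf_{\delta \to 0}\delta^{r-s}\mathcal O^m_r(R,\delta) \geq \frac{c'R}{4C_0}\Big(\frac{\kappa}{\|u_\ast\|_s+R_\ast}\Big)^{s-r}.
\]
This is positive, and for $r=s$ it is a fixed multiple of $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro_manifold}]
On a ball, property (a) would give $\mathcal O^{k+1}_r(R,\delta)=O(\delta^{k+\alpha})$, and property (b) would give $\mathcal O^{k+1}_{s-k}(R,\delta)=o(\delta^k)$. Both contradict Theorem \ref{th_manifold}(i). The case $k=0$ of (b) says that $E_T$ is nowhere locally uniformly continuous.

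If $E_T$ were Fr\'echet differentiable at $u_\ast$, we would have
\[
\mathcal O^1_s(R,\delta) \leq \|d_{u_\ast}E_T\|\,\delta+o(R) \qquad \mbox{as } R \to 0,
\]
with a remainder independent of $\delta$. Letting $\delta \to 0$ gives $cR \leq o(R)$, which is impossible.
\end{proof}

\end{document}
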